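# Attaining the parametric rate in Cox regression with sparse and mismeasured longitudinal covariates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Cox regression when a time-dependent covariate is recorded only at a few irregular visits. Existing estimators that leave the covariate trajectory unmodeled converge more slowly than root-$n$. We first prove that this loss is unavoidable with one visit per subject. We then develop a risk set calibration estimator, based on consecutive visits, that is root-$n$ consistent and asymptotically normal. It allows additive measurement error of unknown distribution and a visit rate that depends on the current, unobserved covariate value. For Cox-type visit intensities, we also derive the semiparametric information bound and attain it.

**Key words:** Informative visit times; measurement error; minimax rate; risk set calibration; semiparametric efficiency; time-dependent covariate

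## 1. Introduction

The Cox model with time-dependent covariates is the standard way to relate the current level of a biomarker to the risk of a clinical event. Its partial likelihood needs the covariate of every subject at risk at every failure time. In cohort studies and health records, the covariate is instead recorded at a handful of irregular visits, often with error, and almost never at the moment of failure. Carrying the last value forward gives a biased hazard ratio (Andersen and Liestøl, 2003).

Two kinds of remedy have been developed. The first specifies a random-effects model for the trajectory (Wulfsohn and Tsiatis, 1997; Tsiatis and Davidian, 2001), and its validity depends on that model. The second leaves the trajectory unmodeled and gives kernel weight to measurements taken close to a failure time. Cao et al. (2015) obtained asymptotic normality in this way at rates $o(n^{1/3})$, or $o(n^{2/5})$ if measurement continues after the event; see also Cao and Fine (2021). Sun et al. (2023) improved the first rate to $o(n^{3/8})$. Related methods for recurrent events use covariates recorded at the events themselves (Li et al., 2016). To our knowledge, it has remained open whether the rate $n^{1/2}$ is attainable for a terminal event without a trajectory model.

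In this article, we answer this question using the risk set calibration idea of Cheng et al. (2023), which builds on Prentice (1982) and Xie et al. (2001). Those authors replace an unobserved exposure in the induced hazard by a prediction fitted among validation subjects who are still at risk, grouping the risk sets into time intervals. Our setting has no validation study, but the subjects who visit near time $t$ can serve as one, because both their previous and their current measurements are recorded. Calibrating the relative risk in this sample removes the need for a measurement close to a failure.

We make two contributions. First, we show that repeated visits determine the rate. With one visit per subject, no finite amount of smoothness permits root-$n$ estimation. Over the same class of models, the minimax rate becomes $n^{-1/2}$ once a positive fraction of subjects has a second randomly timed visit. Second, we give asymptotically valid inference and, for Cox-type visit intensities, an efficient estimator. Besides the rate, our results go beyond those of Cao et al. (2015) and Sun et al. (2023) in two respects: (i) the measurements may carry error of unknown distribution, with no replicates; and (ii) the visit rate may depend on the current covariate value through a coefficient that we estimate.

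Several tools come from earlier work. Zhou and Pepe (1995) estimated the induced relative risk from validation data. Instruments have been used for measurement error in the Cox model (Huang and Wang, 2000; Song and Wang, 2014) and for nonignorable nonresponse (Wang et al., 2014). The product form of our bias bound is familiar from Robins et al. (2008). The efficient estimator adapts optimal instruments (Chamberlain, 1987) and regularized moment weighting (Carrasco and Florens, 2000).

Section 2 describes the model, and Section 3 gives the lower bound for a single visit. Sections 4 and 5 develop the root-$n$ and efficient estimators. Section 6 discusses limitations. All proofs are in the Supplementary Material.

## 2. Preliminaries on Cox regression with a sparsely measured covariate

Let $T$ be the failure time, $C$ the censoring time, and $Z(t)\in\mathbb R^p$ the covariate process on $[0,\tau]$. Write $N(t)=\mathbb I(T\le t\wedge C)$ and $Y(t)=\mathbb I(T\wedge C\ge t)$. Let $R(t)$ count the visits in $(0,t]$, which occur only while the subject is at risk. A baseline visit at time 0 is also allowed.

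A visit at $t$ records $W(t)=Z(t)+U(t)$. Covariates measured exactly are coordinates in which the error $U$ is zero. We observe $n$ independent copies $O_i$ of the follow-up time, failure indicator, visit times and recorded values. Time integrals run over $(0,\tau]$.

Let $L(t)$ be the time of the latest visit strictly before $t$, and let $V(t)$ be the value recorded then. The pair $X(t)=(L(t),t)$ lies in $\mathcal D=\{(s,t):0\le s<t\le\tau\}$. Integrands involving $X(t)$ are zero up to the first visit. We give $\mathcal D$ the measure $dx=\{ds+\delta_0(ds)\}dt$, whose atom accommodates baseline visits.

We assume that there are a density $q$ and laws $P_x$ such that, for every measurable $F\ge0$,

$$E\int F(X,V,Z)\,Y\,dt=\int q(x)\,E_x\{F(x,V,Z)\}\,dx,\tag{1}$$

$$E\int F(X,V,Z)\,dN=\int q(x)\lambda(x)\,E_x\{F(x,V,Z)e^{\beta^TZ}\}\,dx,\tag{2}$$

$$E\int F(X,V,Z,U)\,dR=\int q(x)\rho(x)\,E_x\{F(x,V,Z,U)e^{\gamma^TZ}\}\,dx.\tag{3}$$

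Under $P_x$, the error $U$ is independent of $(V,Z)$ and has an unknown law that does not depend on $x$.

Equation (1) defines $P_x$ as the law of the previous measurement and the current covariate among subjects at risk with $X(t)=x$. Equation (2) follows from the Cox model with independent censoring, and it lets the baseline hazard $\lambda$ depend on the time of the last visit. Equation (3) is the corresponding model for visits. Visits that are independent of $(Z,T,C)$ have $\gamma=0$ and need not be Poisson. The target is $\beta$, and all other components are unknown.

## 3. Implications of a single visit on estimating the hazard ratio

We first consider a favorable special case. Let $\tau=1$, with no earlier censoring and no measurement error. For an integer $m\ge1$, let $\mathcal P_m(K)$ consist of the laws with $Z(t)\in\{-1,1\}$ that satisfy the following:

- The hazard given the covariate history is $\lambda_0e^{\beta Z(t)}$, with constants $\lambda_0\in[1/2,1]$ and $|\beta|\le1$.
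- $P\{Z(t)=1\mid T\ge t\}=1/2$ and $E|Z(t)-Z(s)|\le K|t-s|$.
- For each $z,z'$, the function $P\{Z(s)=z,Z(t)=z',T\ge t\}$ has partial derivatives up to order $m$ bounded by $K$ on $\mathcal D$.

**Theorem 1.** *Suppose each subject has one scheduled visit, whose time is independent of $(Z,T)$ and has any fixed distribution. For every $m$, there are $K_m<\infty$ and $c>0$ such that, for all $K\ge K_m$ and all $n$,*
$$\inf_{\widehat\beta}\ \sup_{\mathcal P_m(K)}E(\widehat\beta-\beta)^2\ge c\,n^{-2m/(2m+1)}.$$

The proof is given in Appendix A. The cases $m=1,2$ give the exponents $1/3$ and $2/5$ familiar from kernel methods. Intuitively, a large effect of a partly transient covariate resembles a smaller effect of a persistent covariate, except just after the visit. A second visit reveals how persistent the covariate is.

## 4. Estimation of the failure and visit model parameters

### 4.1 Calibration within the risk set

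By (2), the failure rate given $(X,V)$ is the induced hazard $\lambda(x)E_x(e^{\beta^TZ}\mid V)$. Define
$$m_\eta(x)=E_xe^{\eta^TZ},\qquad \mu_\eta(x)=E_x(Ve^{\eta^TZ})/m_\eta(x),\qquad m_U(\theta)=Ee^{\theta^TU}.$$
The Jacobian $\Gamma_\eta(x)=\partial\mu_\eta(x)/\partial\eta^T$ is the covariance of $V$ and $Z$ under $P_x$ tilted by $e^{\eta^TZ}$.

We treat failures and time at risk together. Put $N_1=N$ and $N_2(t)=\int_0^tY(u)\,du$, with $(\lambda_1,\beta_1)=(\lambda,\beta)$ and $(\lambda_2,\beta_2)=(1,0)$. Let $\theta_j=\beta_j-\gamma$, so that $\beta=\theta_1-\theta_2$. For bounded $F$, equations (1)–(3) give

$$\begin{aligned}
E\int F(X)\binom1V dN_j&=\int F f_j\binom1{\mu_{\beta_j}}dx, & f_j&=q\lambda_jm_{\beta_j},\\
E\int F(X)\binom1V e^{\theta^TW}dR&=\int F f^*_\theta\binom1{\mu_{\gamma+\theta}}dx, & f^*_\theta&=m_U(\theta)\,q\rho\, m_{\gamma+\theta}.
\end{aligned}\tag{4}$$

Thus, at each $x$, the previous measurement has the same mean among failures as among visits weighted by $e^{\theta_1^TW}$. Likewise, visits weighted by $e^{\theta_2^TW}$ reproduce its mean in the whole risk set. The error distribution enters only through the scalar $m_U(\theta)$, which cancels from these means.

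### 4.2 Estimation via matched risk sets

Divide $(0,\tau]$ into intervals of length $h\le1$, and regard $\{0\}$ as one more interval. A *cell* $B$ is a product of two such intervals that meets $\mathcal D$. Its measure $|B|$ is $h$ or $h^2$, and its lag $\ell_B$ is the distance between the two right endpoints. For $\ell\in[0,\tau]$, define

$$H_j(O_i,O_k;\theta)(\ell)=\sum_{B:\,\ell_B\le\ell}\frac1{|B|}\iint\mathbb I\{X_i(t)\in B,\,X_k(u)\in B\}\{V_i(t)-V_k(u)\}e^{\theta^TW_k(u)}dN_{ji}(t)\,dR_k(u).\tag{5}$$

For $j=1$, this compares each failure with the visits of other subjects in the same cell. Let
$$\Psi_j(\theta)=\frac1{n(n-1)}\sum_{i\ne k}H_j(O_i,O_k;\theta),$$
viewed as an element of $L^2([0,\tau];\mathbb R^p)$. Given a compact box $\Theta$ with nonempty interior that contains $\theta_1$ and $\theta_2$, we take

$$\widehat\theta_j\in\arg\min_{\theta\in\Theta}\|\Psi_j(\theta)\|,\qquad \widehat\beta=\widehat\theta_1-\widehat\theta_2.\tag{6}$$

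If $\gamma$ is known, only $j=1$ is needed and $\widehat\beta=\widehat\theta_1+\gamma$. No quantity is divided by a cell count, so sparse or empty cells are permitted.

### 4.3 Asymptotic properties and variance estimation

Let $r=\max_\Theta|\theta|$ and $\pi_j=\lambda_j/(\lambda_j+\rho)$, with $0/0=0$. We use the following conditions, for a constant $K$.

**C1 (moments).** The functions $q$, $q\lambda$, $q\rho$ and $E_x\{(1+|V|^2)e^{(2r+1)|Z|}\}$ are bounded by $K$. So are $Ee^{(r+1)|U|}$ and $E\{\int(1+|V|)e^{(r+1)|W|}dR\}^2$.

**C2 (smoothness).** For some $a\in(0,1]$, each $\mu_{\beta_j}$ is Hölder of order $a$ with constant $K$ on each of $\{s=0\}$ and $\{s>0\}$. For some $b\in[0,1]$ and every grid,
$$\sum_B|B|^{-1}\iint_{(B\cap\mathcal D)^2}|\pi_j(x)-\pi_j(y)|\,dx\,dy\le Kh^b.$$

**C3 (relevance).** There are $0<\ell_1<\ell_2\le\tau$ such that $u^T\Gamma_\eta(x)u\ge|u|^2/K$ for all $u$, whenever $\eta\in\gamma+\Theta$, $q(x)>0$ and $t-s\le\ell_2$. Moreover, $\int_{t-s\le\ell_1}q\min(1,\lambda,\rho)\,dx\ge1/K$.

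The second half of C2 always holds with $b=0$, and it holds with $b=1$ for Lipschitz $\pi_j$. Condition C3 asks that a measurement be correlated with the covariate at some lags at which visits occur. The estimator does not use $\ell_1$ or $\ell_2$.

**Theorem 2.** *Under (1)–(3) and C1–C3, there are $h_0>0$ and $K'<\infty$, depending only on $K,a,\ell_1,\ell_2,\tau$ and $\Theta$, such that, for $h\le h_0$ and $n\ge2$,*
$$E|\widehat\theta_j-\theta_j|^2\le K'\{n^{-1}+(nh)^{-2}+h^{2(a+b)}\}.$$
*In particular, if $a+b\ge1$ and $h\asymp n^{-1/2}$, then $E|\widehat\beta-\beta|^2=O(n^{-1})$ uniformly over the model.*

For inference, define
$$\phi_j(\ell)=\int\mathbb I\{t-L(t)\le\ell\}\{V-\mu_{\beta_j}(X)\}\{f^*_{\theta_j}(X)\,dN_j-f_j(X)e^{\theta_j^TW}dR\},$$
$$G_j(\ell)=-\int_{t-s\le\ell}f_jf^*_{\theta_j}\Gamma_{\beta_j}\,dx,\qquad \psi_j=-\Big(\int G_j^TG_j\,d\ell\Big)^{-1}\int G_j^T\phi_j\,d\ell.$$
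Obtain $\widehat\psi_{ji}$ by replacing $G_j$ with the derivative $\dot\Psi_j(\widehat\theta_j)$ and $\phi_j$ with

$$\widehat\phi_{ji}=\frac1{n-1}\sum_{k\ne i}\{H_j(O_i,O_k;\widehat\theta_j)+H_j(O_k,O_i;\widehat\theta_j)\}.\tag{7}$$

**Theorem 3.** *Suppose also that $\theta_1,\theta_2$ are interior to $\Theta$, that $nh^2\to\infty$, and that $nh^{2(a+b)}\to0$. Then*
$$\sqrt n(\widehat\theta_j-\theta_j)=n^{-1/2}\sum_i\psi_j(O_i)+o_p(1).$$
*Hence $\sqrt n(\widehat\beta-\beta)\to N\{0,\operatorname{Var}(\psi_1-\psi_2)\}$, and $n^{-1}\sum_i(\widehat\psi_{1i}-\widehat\psi_{2i})^{\otimes2}$ estimates this variance consistently.*

The single choice $h\asymp n^{-1/2}\log n$ works whenever $a+b>1$. We next verify the conditions for independent visits, the setting of the kernel literature.

**Corollary 1.** *Let $Z$ be predictable, and let $N$ have intensity $Y(t)\lambda_0(t)e^{\beta^TZ(t)}$ given the history of $(N,Y,Z)$. Assume the following.*

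1. *$|Z|\le K$, $K^{-1}\le\lambda_0\le K$, $P\{Y(\tau)=1\}\ge K^{-1}$, and $\operatorname{Var}\{Z(t)\mid Y(t)=1\}\succeq K^{-1}I$.*
2. *$E|Z(t)-Z(s)|$ and $P(s\le T\wedge C<t)$ are at most $K|t-s|^a$.*
3. *The scheduled visit times are independent of $(Z,T,C)$, and their number has a finite second moment. The errors are i.i.d., independent of everything else, with an everywhere finite moment generating function.*
4. *The latest scheduled visit before $t$ has a bounded density $q_0(s,t)$, and consecutive scheduled pairs have a bounded rate $q_0\rho$ on $\mathcal D$. For every $\ell>0$, consecutive visits less than $\ell$ apart have positive probability.*

*Then (1)–(3) hold with $\gamma=0$, and C1–C3 hold with $b=0$. Thus $a=1$ gives root-$n$ consistency with no smoothness of $\lambda_0$ or $\rho$.*

*In particular, suppose each subject in Theorem 1 has one uniform visit time and, with fixed positive probability, a second independent one. Then the minimax mean squared error over $\mathcal P_m(K)$ is of exact order $n^{-1}$.*

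Theorems 2 and 3 and Corollary 1 are proved in Appendix C.

## 5. Efficient estimation with Cox-type visit intensities

The estimator (6) uses only the latest measurement. We now use the whole observed history, under the following model.

**C4.** In a filtration that contains the observed history and in which $Z$ is predictable, failures have intensity $Y(t)\lambda(t)e^{\beta^TZ(t)}$ and visits have intensity $Y(t)\rho(t)e^{\gamma^TZ(t)}$. The error at a visit has a fixed law, independent of the past. The functions $\lambda,\rho$ are positive and Lipschitz, $Z$ and $U$ are bounded, and censoring before $\tau$ has a bounded intensity.

The covariate path is otherwise unrestricted and may respond to visits.

### 5.1 The information bound

Given the observed past, let $\alpha_1(t)$ be the failure intensity and let $\nu_t(dw)$ be the intensity of a visit that records a value in $dw$. Put $\alpha_2=Y$. By the innovation theorem, $\alpha_1$ and $\nu_t$ are conditional expectations of the full intensities (Andersen et al., 1993, Section II.4). Hence

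$$\alpha_j(t)=\int e_j(t,w)\,\nu_t(dw),\qquad e_j(t,w)=c_j(t)e^{\theta_j^Tw},\qquad c_j=\frac{\lambda_j}{\rho\,m_U(\theta_j)}.\tag{8}$$

It follows that $dM_j=dN_j-e_j(t,W)\,dR$ defines a martingale $M=(M_1,M_2)^T$. With $e=(e_1,e_2)^T$ and $\vartheta=(\theta_1^T,\theta_2^T)^T$, set
$$\Omega=\operatorname{diag}(\alpha_1,0)+\int ee^Td\nu_t,\qquad D=\int\frac{\partial e}{\partial\vartheta^T}\,d\nu_t,\qquad A=\operatorname{diag}(\alpha_1,\alpha_2),$$
where $c_j$ is held fixed in the derivative. Here $\Omega$ is the density of the predictable covariation of $M$, and we put $\Omega^{-1}=0$ when $Y=0$. Define

$$\xi(t)=\{E(A\Omega^{-1}A)\}^{-1}E(A\Omega^{-1}D),\qquad S=\int(D-A\xi)^T\Omega^{-1}dM,\qquad\mathcal I=E(SS^T).\tag{9}$$

### 5.2 A one-step estimator

Let $g_m(t)$ be $2^{-m}$ times the indicator of the $m$th rectangle with rational or infinite endpoints in time and the observed past. The past consists of the baseline data and the number, times and values of earlier visits. Then $g=(g_m)_{m\ge1}$ is a bounded predictable process in the sequence space $\ell^2$. Its coordinates span a dense subspace of the predictable processes in $L^2(Y\,dt\,dP)$.

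Divide $(0,\tau]$ into intervals $I$ of length $h\asymp n^{-3/4}$, and replace (5) by

$$\widetilde H_j(O_i,O_k;\theta_j)=\sum_Ih^{-1}\int_I\int_I\{g_i(t)-g_k(u)\}e^{\theta_j^TW_k(u)}dN_{ji}(t)\,dR_k(u).\tag{10}$$

Let $\Phi(\vartheta)\in\ell^2\oplus\ell^2$ be the U-statistic with kernel $(\widetilde H_1,\widetilde H_2)$. Let $\widehat\vartheta$ be the estimator (6) computed with cell width of order $n^{-1/2}$. Form $\widehat\phi_i$ from the new kernel as in (7), and put $\widehat\Sigma=n^{-1}\sum_i\widehat\phi_i\otimes\widehat\phi_i$ and $\widehat G=\dot\Phi(\widehat\vartheta)$. With $\varepsilon=1/\log n$, and with $T$ denoting the adjoint, define
$$\widehat\Lambda=(\widehat\Sigma+\varepsilon)^{-1}\widehat G,\qquad\widehat{\mathcal I}=\widehat\Lambda^T\widehat G,\qquad\widetilde\vartheta=\widehat\vartheta-\widehat{\mathcal I}^{-1}\widehat\Lambda^T\Phi(\widehat\vartheta).$$

**Theorem 4.** *Suppose the true law satisfies C1–C4.*

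*(i) The matrix $\mathcal I$ is nonsingular, $\widehat{\mathcal I}\to\mathcal I$ in probability, and*
$$\sqrt n(\widetilde\vartheta-\vartheta)=\mathcal I^{-1}n^{-1/2}\sum_iS(O_i)+o_p(1).$$

*(ii) Model C4 contains smooth submodels through the true law, indexed by $\vartheta$, whose Fisher information is arbitrarily close to $\mathcal I$. The estimator $\widetilde\vartheta$ is regular along them. Consequently, no regular estimator of $\beta$ in model C4 has a smaller asymptotic variance than $\widetilde\theta_1-\widetilde\theta_2$.*

The proof is given in Appendix D. Table 1 summarizes the assumptions behind each result.

**Table 1.** Assumptions used for each conclusion. None requires a trajectory model or a known error distribution.

| Assumption | Root-$n$ risk | Wald inference | Efficiency |
|---|:-:|:-:|:-:|
| Models (1)–(3) and C1–C3 | ✓ | ✓ | ✓ |
| Smoothness | $a+b\ge1$ | $a+b>1$ | implied by C2 and C4 |
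| Intensity model C4 | | | ✓ |

## 6. Discussion

The slow rates of existing trajectory-free estimators are not intrinsic to sparse measurement. They cannot be improved to root-$n$ with a single visit, but consecutive visits supply a validation sample within each risk set and restore the parametric rate. The same comparison removes additive measurement error and identifies the dependence of visits on the current covariate.

Our analysis has two main limitations. First, it needs irregular visit times, so a fixed common schedule is not covered. It also needs the previous measurement to affect the failure and visit rates only through $Z(t)$. Observed functions of the past may be added to $Z$, since Theorems 2 and 3 allow $V$ to be any observed $p$-vector satisfying (1)–(3) and C1–C3. Such additions require further instruments.

Second, the theory is not complete in every regime. We have not proved that Theorem 2 is sharp when $a+b<1$, and efficiency is established only under C4. We also report no simulations or data analysis, so finite-sample performance remains to be assessed.

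# Supplementary Material

Throughout, $\lesssim$ hides constants that do not depend on $n$ or $h$.

## Appendix A: Proof of Theorem 1

**Step 1. A solvable family.** Fix $\kappa\in[0,1/2]$ and $\sigma\ge1$. Let $Z$ be a left-continuous Markov chain with uniform initial law. It jumps from $1$ to $-1$ at rate $(\sigma-\kappa)/2$ and back at rate $(\sigma+\kappa)/2$. Give $T$ the hazard $1+\kappa Z(t)$. This equals $\lambda_0e^{\beta Z(t)}$ with $\beta=\operatorname{artanh}\kappa$ and $\lambda_0=(1-\kappa^2)^{1/2}$.

Let $\Xi$ be bounded and determined at time $s$. For $t\ge s$, put $y_0(t)=E\{\Xi Y(t)\}$ and $y_1(t)=E\{\Xi Y(t)Z(t)\}$. The forward equations give
$$y_0'=-y_0-\kappa y_1,\qquad y_1'=-(1+\sigma)y_1.$$
Taking $\Xi=1$ and $s=0$ shows that $T$ has survival function $e^{-t}$ and that $Z(t)$ is uniform given $T\ge t$. Taking $\Xi=Z(s)$ and writing $u=t-s$ gives

$$\begin{aligned}
E\{Z(s)Z(t)\mid T\ge t\}&=e^{-\sigma u},\\
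E\{Z(s)\mid T\ge t\}&=-\kappa(1-e^{-\sigma u})/\sigma,\\
E\{Z(s)\mid T=t\}&=\kappa\{e^{-\sigma u}-(1-e^{-\sigma u})/\sigma\}.
\end{aligned}\tag{s1}$$

**Step 2. Two hypotheses.** Let $h=\tfrac12n^{-1/(2m+1)}$ and $\delta=h^m$. Under $P_0$, take $\kappa=\kappa_0=1/4$ and $\sigma=1$. Under $P_1$, take $\kappa=\kappa_0/(1-\delta)$, and let each subject have $\sigma=1/h$ with probability $\delta$ and $\sigma=1$ otherwise. The hazard given the covariate history is still $1+\kappa Z(t)$.

Under either law, $E|Z(t)-Z(s)|\le2(1+\delta/h)|t-s|\le4|t-s|$. The probabilities in the definition of $\mathcal P_m(K)$ are linear combinations of $e^{-t}$ and $e^{-t}$ times the first two expressions in (s1). Their derivatives up to order $m$ are therefore $O(1+\delta h^{-m})=O(1)$. Thus both laws belong to $\mathcal P_m(K_m)$ for some $K_m$. Their values of $\beta$ differ by at least $\delta/4$.

**Step 3. Distance between the observed laws.** Reveal the scheduled visit time $s$ in all cases. It has the same joint law with $T\wedge1$ under both hypotheses. Only the conditional mean of $Z(s)\in\{-1,1\}$ differs.

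In (s1), the component with $\sigma=1$ under $P_1$ contributes exactly the mean under $P_0$. Hence the two means differ by at most $\delta(e^{-u/h}+h)$ given $T=s+u<1$, and by at most $\delta h$ given $T\ge1$. The mean under $P_0$ lies in $[-1/4,1/4]$. The chi-squared divergence per subject is thus at most
$$\tfrac{16}{15}\delta^2(h+3h^2)\le5h^{2m+1}.$$
So the Kullback–Leibler divergence between the $n$-sample laws is at most 1. Le Cam's two-point bound then gives a maximal mean squared error of at least a constant times the squared separation (Tsybakov, 2009, Theorem 2.2). This is of order $\delta^2\asymp n^{-2m/(2m+1)}$. $\square$

## Appendix B: A lemma on matched U-statistics

**Lemma 1.** *Consider finitely many cells with $|B|\ge\delta$ and $\sum_B|B|\lesssim1$. Let $N^+(B),R^+(B)\ge0$ be functions of $O$, with totals $N^+,R^+$ over the cells. Suppose that*
$$E\{N^+(B)+N^+(B)^2+R^+(B)\}\lesssim|B|,\qquad E\{(N^+)^2+(R^+)^2\}\lesssim1.$$
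*Let $H$ be a Hilbert-space-valued kernel with*
$$\|H(O_1,O_2)\|\lesssim H^+:=\sum_B|B|^{-1}N_1^+(B)R_2^+(B).$$
*Let $U_n$ be its U-statistic, let $\phi^H(o)=EH(o,O)+EH(O,o)$, and define $\widehat\phi_i^H$ as in (7). Then $\|\phi^H\|\lesssim N^++R^+$, and*
$$E\Big\|U_n-EU_n-\frac1n\sum_i\{\phi^H(O_i)-2EU_n\}\Big\|^2\lesssim\frac1{n^2\delta},\qquad E\|\widehat\phi^H_i-\phi^H(O_i)\|^2\lesssim\frac1{n\delta}.$$
*In particular, $E\|U_n-EU_n\|^2\lesssim n^{-1}+(n^2\delta)^{-1}$.*

**Proof.** Integrating out either argument of $H^+$ gives the bound on $\phi^H$. By the Cauchy–Schwarz inequality and independence,
$$E(H^+)^2\le\sum_B|B|^{-2}E\{N^+(B)^2\}\,E\{R^+R^+(B)\}\lesssim\delta^{-1}.$$
The first remainder is the degenerate part of the Hoeffding decomposition. Its terms are orthogonal across unordered pairs, so its second moment is $\lesssim n^{-2}E(H^+)^2$. Given $O_i$, the quantity $\widehat\phi_i^H$ is an average of $n-1$ independent terms with mean $\phi^H(O_i)$. This gives the second bound. $\square$

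The lemma applies to $H^+$ itself. Its U-statistic therefore has bounded mean, and $E(\widehat\phi_i^{H^+})^2\lesssim1$ if $n\delta\ge1$.

## Appendix C: Asymptotic properties of the matched estimator

### C.1 Proof of Theorem 2

Fix $j$ and write $f=f_j$, $\mu=\mu_{\beta_j}$, $\pi=\pi_j$ and $\Psi=\Psi_j$. Densities are zero outside $\mathcal D$. By C1 and Jensen's inequality, $m_\eta$ and $m_U(\theta)$ are bounded above and away from zero. Also, $f$, $f^*_\theta$, $\partial_\theta f^*_\theta$, $\mu_\eta$ and $\Gamma_\eta$ are bounded. These bounds are uniform over $\theta\in\Theta$ and $\eta\in\gamma+\Theta$.

Take
$$N^+(B)=\int\mathbb I(X\in B)(1+|V|)\,dN_j,\qquad R^+(B)=\int\mathbb I(X\in B)(1+|V|)e^{(r+1)|W|}dR.$$
The total mass of $N_j$ is at most $\max(1,\tau)$. Hence the Cauchy–Schwarz inequality, (1)–(3) and C1 verify the hypotheses of Lemma 1 with $\delta=h^2$. The lemma applies to $H_j$ and to its $\theta$-derivatives of any fixed order, uniformly on $\Theta$. By (4),

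$$E\Psi(\theta)(\ell)=\sum_{\ell_B\le\ell}|B|^{-1}\iint_{B^2}f(x)f^*_\theta(y)\{\mu(x)-\mu_{\gamma+\theta}(y)\}\,dx\,dy.\tag{s2}$$

**Step 1. Bias.** Let $\tilde q=qm_{\beta_j}(\lambda_j+\rho)$, which is bounded. Then $f=\tilde q\pi$ and $f^*_{\theta_j}=m_U(\theta_j)\tilde q(1-\pi)$. At $\theta=\theta_j$, symmetrizing in $(x,y)$ turns the integrand of (s2) into
$$\tfrac12m_U(\theta_j)\,\tilde q(x)\tilde q(y)\{\pi(x)-\pi(y)\}\{\mu(x)-\mu(y)\}.$$
By C2, $\|E\Psi(\theta_j)\|\lesssim h^{a+b}$. Lemma 1 now gives

$$E\|\Psi(\theta_j)\|^2\lesssim n^{-1}+(nh)^{-2}+h^{2(a+b)}.\tag{s3}$$

**Step 2. Separation.** Put $\Delta=\theta-\theta_j$, and take $\ell\in[\ell_1+h,\ell_2-h]$. The cells in (s2) then cover $\{t-s\le\ell_1\}$ and lie within $\{t-s\le\ell_2\}$.

Split the difference in (s2) as $\{\mu(x)-\mu(y)\}-\{\mu_{\gamma+\theta}(y)-\mu(y)\}$. The contribution of the first part changes by $O(h^a|\Delta|)$ between $\theta_j$ and $\theta$. For the second part, integrating $\Gamma_\eta$ along the segment and using C3 gives $\Delta^T\{\mu_{\gamma+\theta}(y)-\mu(y)\}\ge|\Delta|^2/K$.

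Both $f$ and $f^*_\theta$ are at least a constant times $\underline q=q\min(1,\lambda,\rho)$. Therefore
$$\sum_{\ell_B\le\ell}|B|^{-1}\int_Bf\int_Bf^*_\theta\ \gtrsim\ \frac{(\sum_{\ell_B\le\ell}\int_B\underline q)^2}{\sum_B|B|}\ \gtrsim\ 1.$$
For small $h$, it follows that $\Delta^T\{E\Psi(\theta_j)-E\Psi(\theta)\}(\ell)\gtrsim|\Delta|^2$. Integrating over these $\ell$ gives a constant $c_*>0$ such that

$$\|E\Psi(\theta)-E\Psi(\theta_j)\|\ge c_*|\theta-\theta_j|\qquad(\theta\in\Theta).\tag{s4}$$

**Step 3. Risk.** Applying the fundamental theorem of calculus in each coordinate shows that any smooth $F$ on $\Theta$ satisfies
$$\sup_\Theta\|F\|^2\lesssim\sum_{\iota\in\{0,1\}^p}\int_\Theta\|\partial^\iota F\|^2.$$
By Lemma 1, $\Delta_n=\sup_\Theta\|\dot\Psi-E\dot\Psi\|$ therefore satisfies $E\Delta_n^2\lesssim n^{-1}+(nh)^{-2}$.

If $\Delta_n\le c_*/2$, then (s4) and the minimizing property of $\widehat\theta_j$ give
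$$\tfrac12c_*|\widehat\theta_j-\theta_j|\le\|\Psi(\widehat\theta_j)-\Psi(\theta_j)\|\le2\|\Psi(\theta_j)\|.$$
Otherwise, $|\widehat\theta_j-\theta_j|\le2r\le4r\Delta_n/c_*$. Combining these bounds with (s3) proves the theorem. $\square$

### C.2 Proof of Theorem 3

Theorem 2 gives $\widehat\theta_j-\theta_j=O_p(n^{-1/2})$. Let $\Pi$ denote averaging over cells. For every bounded measurable $F$, we have $\Pi F\to F$ in $L^2(dx)$ as $h\to0$, by approximation with continuous functions. If $x=(s,t)\in B$, the function $\omega_x=\mathbb I(\ell_B\le\cdot)$ is within $h^{1/2}$ of $\mathbb I(t-s\le\cdot)$ in $L^2[0,\tau]$.

Write $f^*=f^*_{\theta_j}$. By (4), the projection in Lemma 1 at $\theta_j$ is
$$\phi^H=\int\omega_X\{V\,\Pi f^*-\Pi(f^*\mu)\}(X)\,dN_j+\int\omega_X\{\Pi(f\mu)-V\,\Pi f\}(X)\,e^{\theta_j^TW}dR.$$
The functions of $X$ in this display are bounded and converge in measure to those defining $\phi_j$. The mean measures of $N^+(\cdot)$ and $R^+(\cdot)$ have bounded densities, so $E\|\phi^H-\phi_j\|\to0$. The difference is dominated by a multiple of $N^++R^+$, so the convergence also holds in $L^2$. Moreover, $E\phi_j=0$ by (4). Lemma 1 and the bias bound now give
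$$\sqrt n\,\Psi(\theta_j)=n^{-1/2}\sum_i\phi_j(O_i)+o_p(1).$$

Differentiating (s2) and using $\Pi F\to F$ gives $E\dot\Psi(\theta_j)\to G_j$, since the two terms containing $\partial_\theta f^*_\theta$ cancel in the limit. By (s4), $\|G_ju\|\ge c_*|u|$ for all $u$. The second derivatives of $\Psi$ are dominated by the U-statistic of $H^+$. Hence $\dot\Psi\to G_j$ in probability, uniformly on shrinking neighborhoods of $\theta_j$.

With probability tending to one, $\widehat\theta_j$ is interior and $\int\dot\Psi(\widehat\theta_j)^T\Psi(\widehat\theta_j)\,d\ell=0$. Expanding $\Psi(\widehat\theta_j)$ about $\theta_j$ gives the asserted linear representation.

Finally,
$$\|\widehat\phi_{ji}-\widehat\phi_i^H\|\lesssim|\widehat\theta_j-\theta_j|\,\widehat\phi_i^{H^+}.$$
Since $nh^2\to\infty$, Lemma 1 and $\phi^H\to\phi_j$ imply $n^{-1}\sum_i\|\widehat\phi_{ji}-\phi_j(O_i)\|^2\to0$ in probability. Consistency of the variance estimator follows. $\square$

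### C.3 Proof of Corollary 1

Condition on the schedule and the errors. The integrand in (2) is then predictable, so $dN$ can be replaced by its compensator. Integrating over the schedule gives (1)–(3) with $\gamma=0$ and $q(s,t)=q_0(s,t)P\{Y(t)=1\}$. Under $P_{(s,t)}$, the pair $(V,Z)$ has the law of $(Z(s)+U',Z(t))$ given $Y(t)=1$, where $U'$ is an independent error.

Given the schedule, each visit contributes a term with bounded second moment to the last expression in C1. The other parts of C1 are immediate. Next,
$$\mu_\eta(s,t)=EU+\frac{E\{Z(s)Y(t)e^{\eta^TZ(t)}\}}{E\{Y(t)e^{\eta^TZ(t)}\}}$$
is Hölder of order $a$ by assumptions 1 and 2. This gives C2 with $b=0$.

The tilted law has a density, relative to $P(\cdot\mid Y(t)=1)$, that is bounded above and away from zero. The tilted variance of $Z(t)$ is therefore uniformly positive definite. It differs from $\Gamma_\eta(s,t)$ by $O(E|Z(t)-Z(s)|)=O(|t-s|^a)$. Hence the first part of C3 holds for small $\ell_2$. The second part follows from $\int_{t-s\le\ell_1}q_0\rho\,dx>0$.

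For the last assertion, all the assumptions hold uniformly over $\mathcal P_m(K)$ with $a=1$, so Theorem 2 gives the upper bound. For the lower bound, use the family in Appendix A with $\sigma=1$, taking $\kappa=1/4$ and $\kappa=1/4+n^{-1/2}/4$. All jump rates of $(Z,N)$ are bounded away from zero and Lipschitz in $\kappa$. Even the complete paths therefore have Kullback–Leibler divergence $O(n^{-1})$ per subject, and the two-point bound applies. $\square$

## Appendix D: Proof of Theorem 4

**Step 1. Boundedness and nonsingularity.** On $\{Y=1\}$, the quantities $\alpha_j$, $e_j$ and the mass of $\nu_t$ are bounded above and away from zero. The Cauchy–Schwarz inequality gives $\det\Omega\ge\alpha_1\int e_2^2\,d\nu_t$. Since $P\{Y(\tau)=1\}>0$, both $\Omega^{-1}$ and $\xi$ are bounded. The count $R(\tau)$ has all exponential moments. By the definition of $\xi$,

$$E\{A\Omega^{-1}(D-A\xi)\}=0\quad\text{for almost every }t.\tag{s5}$$

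Suppose that $u^T\mathcal Iu=0$, where $u=(u_1^T,u_2^T)^T$. Then $Du=A\xi u$ almost everywhere. Row $j$ says that the $e^{\beta_j^TZ}$-tilted mean of $u_j^TZ(t)$, given the observed past, depends only on $t$. Since $(X,V)$ is determined by that past, $\Gamma_{\beta_j}(x)u_j=0$ almost everywhere on $\{q>0\}$. Condition C3 forces $u=0$.

Under C4 we may take $b=1$, so $\widehat\vartheta-\vartheta=O_p(n^{-1/2})$ by Theorem 2.

**Step 2. Expansion of $\Phi$.** Lemma 1 applies to (10) and its derivatives, with $\delta=h$, $N^+(I)=\int_IdN_j$ and $R^+(I)=\int_IdR$. Define
$$F_j(t)=E\int e^{\theta_j^Tw}\nu_t(dw),\qquad F_j^g(t)=E\Big\{g(t)\int e^{\theta_j^Tw}\nu_t(dw)\Big\}.$$
By (8), $E\alpha_j=c_jF_j$ and $E(g\alpha_j)=c_jF_j^g$. Let a bar denote the average over the interval containing $t$, and put $\zeta_j=g\overline{F_j}-\overline{F_j^g}$.

Since $c_j$ is Lipschitz, the two projections of $\widetilde H_j$ are
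$$\int\zeta_j\,dN_j\qquad\text{and}\qquad-\int\zeta_je_j(t,W)\,dR+O(h)R(\tau).$$
Their sum is $\phi_j^h+O(h)R(\tau)$, where $\phi_j^h=\int\zeta_j\,dM_j$ has mean zero. In particular, $E\Phi(\vartheta)=O(h)$. With $\phi^h=(\phi^h_1,\phi^h_2)$, Lemma 1 gives

$$\Phi(\vartheta)=n^{-1}\sum_i\phi^h(O_i)+O_p(n^{-5/8}).\tag{s6}$$

The same calculation shows that block $j$ of $E\dot\Phi(\vartheta)$ is $-E\int\zeta_jD_j\,dt+O(h)$, where $D_j$ is row $j$ of $D$. On every interval $I$,
$$\int_IE(\zeta_j\alpha_j)\,dt=\int_Ic_j\big(F_j^g\overline{F_j}-F_j\overline{F_j^g}\big)dt=O(h^2),$$
because the integral vanishes when $c_j$ is constant. We may therefore replace $D$ by $D-A\bar\xi$ at a total cost of $O(h)$. Define
$$S_h=\int(D-A\bar\xi)^T\Omega^{-1}dM,\qquad G_h=-E(\phi^hS_h^T),\qquad\Sigma_h=E(\phi^h\otimes\phi^h).$$
The martingale covariance formula gives $E\dot\Phi(\vartheta)=G_h+O(h)$. Also, $S_h\to S$ in $L^2$.

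By Lemma 1 and domination of the derivatives by $H^+$, we have $\widehat G-G_h=O_p(n^{-1/2})$ and
$$n^{-1}\sum_i\|\widehat\phi_i-\phi^h(O_i)\|^2=O_p\{(nh)^{-1}\}.$$
Since $\phi^h$ has bounded fourth moments, $\|\widehat\Sigma-\Sigma_h\|=O_p(n^{-1/8})$. Put $\Lambda_h=(\Sigma_h+\varepsilon)^{-1}G_h$. The resolvent identity yields

$$\|\Lambda_h\|\lesssim\varepsilon^{-1},\qquad\|\widehat\Lambda-\Lambda_h\|=O_p(\varepsilon^{-2}n^{-1/8}).\tag{s7}$$

**Step 3. Recovery of the efficient score.** As $h\to0$, $\phi^h$ converges in $L^2$ to $\phi^0$, whose blocks are $\int(gF_j-F_j^g)\,dM_j$. Fix $u\in\mathbb R^{2p}$ and write $u^TS=\sum_j\int\chi_j\,dM_j$. Each $\chi_j$ is bounded and predictable, and $E(\alpha_j\chi_j)=0$ by (s5).

Consider the linear map
$$\chi\mapsto\chi F_j-E\Big\{\chi\int e^{\theta_j^Tw}\nu_t(dw)\Big\}.$$
It is bounded on the predictable processes in $L^2(Y\,dt\,dP)$, and it sends $\chi_j/F_j$ to $\chi_j$. The coordinates of $g$ have dense span. Hence $u^TS$ lies in the $L^2$ closure of $\{\langle v,\phi^0\rangle:v\in\ell^2\oplus\ell^2\}$.

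The vector $v=-\Lambda_hu$ minimizes
$$E\{u^TS_h-\langle v,\phi^h\rangle\}^2+\varepsilon\|v\|^2.$$
For fixed $v$, this criterion tends to $E\{u^TS-\langle v,\phi^0\rangle\}^2$, which can be made arbitrarily small. Its minimum therefore tends to zero. Consequently,

$$-\Lambda_h^T\phi^h\to S\ \text{ in }L^2,\qquad\Lambda_h^TG_h=E\{(-\Lambda_h^T\phi^h)S_h^T\}\to\mathcal I.\tag{s8}$$

Together with (s7), this gives $\widehat{\mathcal I}\to\mathcal I$ in probability. By Taylor expansion,
$$\Phi(\widehat\vartheta)=\Phi(\vartheta)+\widehat G(\widehat\vartheta-\vartheta)+O_p(n^{-1}).$$
Hence
$$\widetilde\vartheta-\vartheta=-\widehat{\mathcal I}^{-1}\widehat\Lambda^T\{\Phi(\vartheta)+O_p(n^{-1})\}.$$
Substituting (s6)–(s8) proves part (i).

**Step 4. Nearly least favorable submodels.** Let $\xi'$ be a Lipschitz approximation to $\xi$ in $L^2[0,\tau]$, and put $J=\Omega^{-1}(D-A\xi')$. For small $u\in\mathbb R^{2p}$, set
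$$\vartheta^u=\vartheta+u,\qquad c_j^u=c_j\exp\{-(\xi'u)_j\},\qquad\nu_t^u(dw)=z_u(t)\{1-e(t,w)^TJu\}\,\nu_t(dw).$$
Choose the predictable factor $z_u$ so that (8) holds for $j=2$, and define $\alpha_1^u$ by (8) for $j=1$. Leave the baseline law and the observed-history censoring intensity unchanged.

Expanding (8) and using $\Omega J=D-A\xi'$ gives, uniformly,
$$z_u=1+O(|u|^2),\qquad\alpha_1^u=\alpha_1\{1+(Ju)_1+O(|u|^2)\}.$$
For a marked point process, the log likelihood ratio is the sum of the log intensity ratios at the events, minus the integrated difference of the total intensities (Andersen et al., 1993, Section II.7). Here it equals
$$u^TS'+O(|u|^2)\{1+R(\tau)\},\qquad S'=\int J^TdM.$$
Since $R(\tau)$ has exponential moments, the family is differentiable in quadratic mean with score $S'$. Its information tends to $\mathcal I$ as $\xi'\to\xi$. By (s5), $E(SS'^T)=\mathcal I$, so Le Cam's third lemma shows that $\widetilde\vartheta$ is regular along this family.

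**Step 5. The submodels satisfy C4.** We show that each law from Step 4 arises from C4 with no measurement error, and we drop the superscript $u$. Set
$$\rho=1/c_2,\qquad\lambda=c_1/c_2,\qquad\gamma=-\theta_2,\qquad\beta=\theta_1-\theta_2.$$
By (8), $Q_t(dw)=e_2(t,w)\nu_t(dw)$ is a probability measure on $\{Y=1\}$. It is the image of the uniform law on $[0,1]$ under a bounded map $z_t(\cdot)$ that is jointly measurable in its argument, time and the observed past (Kallenberg, 2002, Lemma 3.22). Put
$$\varrho_t(v)=\lambda(t)e^{\beta^Tz_t(v)}+\rho(t)e^{\gamma^Tz_t(v)},\qquad\bar\varrho_t=\int_0^1\varrho_t(v)\,dv.$$

At time 0 and after each visit, draw a fresh uniform variable $x$. Until the next event, let $v_t(x)$ start from $x$ and solve
$$\dot v=v\bar\varrho_t-\int_0^v\varrho_t(v')\,dv'.$$
Set $Z(t)=z_t\{v_t(x)\}$. Generate failures and visits with the intensities in C4, and generate censoring with its observed-history intensity.

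The vector field is Lipschitz in $v$ and vanishes at 0 and 1. Thus $v_t$ is an increasing bi-Lipschitz bijection of $[0,1]$. Taking limits of difference quotients, by Lebesgue differentiation and dominated convergence, gives for almost every $x$
$$\partial_xv_t(x)=\exp\int_{t_0}^t\big[\bar\varrho_s-\varrho_s\{v_s(x)\}\big]ds,$$
where $t_0$ is the time of the draw. As a function of $x$, this is proportional to the probability of no event since $t_0$. By Bayes' rule, it is the conditional density of $x$ given the observed past. Hence $v_t(x)$ is conditionally uniform, and $Z(t)$ has conditional law $Q_t$.

The observed intensities are therefore
$$\rho\,e^{\gamma^Tw}Q_t(dw)=\nu_t(dw),\qquad\lambda\int e^{\beta^Tw}Q_t(dw)=\alpha_1(t).$$
Together with the censoring intensity and the baseline law, these determine the observed law. So the submodel lies in C4.

In a family that is differentiable in quadratic mean with nonsingular information, the limit law of a regular estimator is a convolution with one factor equal to the centered normal law whose variance is the inverse information (van der Vaart, 1998, Theorem 8.8). Applying this to $\beta=\theta_1-\theta_2$ and letting $\xi'\to\xi$ proves part (ii). $\square$
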